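\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Collars and topology-preserving approximation of domains of class $C^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ball and Zarnescu proved that a bounded domain $\Omega\subset\R^m$ of
class $C^0$ is approximated from both sides by smooth superlevel sets of a
regularized distance, and that these sets are images of $\Omega$ under
homeomorphisms of $\R^m$ that are diffeomorphisms off $\partial\Omega$. A short,
self-contained proof of their theorem is given, including the ambient
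diffeomorphisms between inner and outer approximations and the dependence on
parameters. The level sets form a collar of $\partial\Omega$ that is smooth
except on $\partial\Omega$ itself. One interpolation formula turns this collar
into a family of smooth collars, and each map in the theorem is then a change
from one collar to another.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simpler proof of the approximation
theorem of Ball \& Zarnescu \cite[Theorem 5.1]{BZ}, which is restated in full as
Theorem~\ref{main} below.

A connected open set $\Omega\subset\R^m$, $m\ge2$, is a \emph{domain of class
$C^0$} if each $P\in\partial\Omega$ is the origin of orthonormal coordinates
$z=(z',z_m)$ in which
\begin{equation}\label{graph}
\Omega\cap B(P,\delta)=\{z:\ z_m>g(z'),\ |z|<\delta\}
\end{equation}
for some $\delta>0$ and some continuous $g:\R^{m-1}\to\R$. It is of class
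$C^\infty$ if $g$ can always be taken smooth. (Smooth means $C^\infty$
throughout.) Following \cite{BZ}, we call the unit vector $n=e_m$ a \emph{good
direction} for the ball $B(P,\delta)$. The theorem concerns the sets
\[
\Omega_\eps=\{x\in\R^m:\rho(x)>\eps\},
\]
where $\Omega$ is bounded and $\rho$ is Lieberman's regularized signed distance
to $\partial\Omega$. For small $\eps\ne0$ it provides a homeomorphism of $\R^m$
that carries $\Omega$ onto $\Omega_\eps$ and is a diffeomorphism off
$\partial\Omega$. For small $\eps'<0<\eps$ it provides a diffeomorphism of
$\R^m$ that carries $\Omega_\eps$ onto $\Omega_{\eps'}$.

The idea of the proof is as follows. The flow of a field built from good
directions gives coordinates $(y,t)$ near $\partial\Omega$ in which the level
set $\{\rho=r\}$ is a graph $t=u(y,r)$. The function $u$ increases with $r$ and
is smooth except at $r=0$. Merely relabelling the levels does not prove the
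theorem, since some smooth level would be sent onto the rough one. Instead we
take a convex combination of $u$ with a copy of $u$ whose levels have all been
pushed to one side of $0$; see \eqref{v}. The result is smooth, because the
original $u$ has weight zero near $r=0$. It is still increasing in $r$, because
the two families of graphs are ordered. This replaces the rough collar $\Phi$
formed by the level sets with smooth collars $\Psi_{a,b}$, and the required maps
are
\[
\Psi_{\eps,-\eps}\circ\Phi^{-1}\qquad\mbox{and}\qquad
\Psi_{\eps',\eps}\circ\Psi_{\eps,\eps'}^{-1}.
\]

In \cite{BZ} the interior map, the exterior map and the diffeomorphism between
$\Omega_\eps$ and $\Omega_{\eps'}$ are built in turn, the last from an auxiliary
family of diffeomorphisms of an interval. Injectivity and surjectivity are
checked by hand, and the homeomorphism of $\R^m$ is assembled from these maps in
four cases. Formula \eqref{v} replaces all of this. The preparation is also
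shorter. We need neither the geodesic convexity of the set of good directions
nor the Euler polygons, Baire category and limit sets used to study the flow in
\cite[Section 4]{BZ}. Only calculus, including that of Lipschitz functions, and
the existence of flows are assumed.

\medskip
Several ingredients come from earlier work. The function $\rho$ is due to
Lieberman \cite{Li}, following Fraenkel \cite{Fr}. Proposition~\ref{dist} and
its proof are essentially those of \cite[Lemma 1.1]{Li} and \cite[Proposition
3.1]{BZ}, and are included for completeness. Our vector field is that of
\cite{BZ} without its normalization. Ball and Zarnescu note that the
monotonicity of the distance and a flow of this kind also occur in work of
Iwaniec and Onninen; see \cite[Section 1]{BZ}. The polygonal path in
Lemma~\ref{flow} combines two devices from the proofs of \cite[Lemmas 2.1 and
4.1]{BZ}. Product coordinates along a flow are classical \cite[Theorem 3.1]{Mi},
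and patching two ordered increasing functions with a monotone cutoff is a
familiar trick. What is contributed here is the family of collars in
Proposition~\ref{smooth} and the deduction of the whole theorem from it.

For Lipschitz domains there are approximation theorems by Doktor \cite{Do},
Verchota \cite{Ve}, who also uses a transverse flow, and Antonini \cite{An}.
Smoothing a continuous cross-section by an isotopy along flow lines appears in
dynamics as well, for instance in Marty \cite{Ma}. None of these results is used
below.

\section{Good directions and the regularized distance}

From now on $\Omega$ is a bounded domain of class $C^0$. If $n$ is a good
direction for $B(P,\delta)$, then \eqref{graph} and the continuity of $g$ give
\begin{equation}\label{segment}
z\in\overline\Omega,\quad s>0,\quad z,\,z+sn\in B(P,\delta)
\quad\Longrightarrow\quad z+sn\in\Omega .
\end{equation}

Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$; it is
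$1$-Lipschitz. Fix any smooth $\varphi\ge0$ with integral $1$ and support in the
closed unit ball, and put
\[
G(x,\tau)=\int d\Big(x-\frac{\tau}{2}z\Big)\varphi(z)\,dz .
\]
Then $G$ is $1$-Lipschitz in $x$ and $\frac12$-Lipschitz in $\tau$. By the
contraction principle the equation
\[
\rho(x)=G(x,\rho(x))
\]
has a unique solution $\rho(x)$, called the \emph{regularized distance}.

\begin{proposition}\label{dist}
The function $\rho$ is Lipschitz on $\R^m$ and smooth off $\partial\Omega$. It
has the same sign as $d$, and $\frac12|\rho|\le|d|\le\frac32|\rho|$. If $n$ is a
good direction for $B(P,\delta)$, where $P\in\partial\Omega$, then
\begin{equation}\label{pos}
n\cdot\nabla\rho>0\quad\mbox{in }B(P,\delta/4)\setminus\partial\Omega .
\end{equation}
\end{proposition}

\begin{proof}
The Lipschitz bounds on $G$ show that $\rho$ is $2$-Lipschitz and, since
$G(x,0)=d(x)$, that $|\rho-d|\le\frac12|\rho|$. This gives the comparison with
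$d$. For $\tau\ne0$ the function $G$ is a mollification of $d$, so it is smooth
in $(x,\tau)$. By the implicit function theorem $\rho$ is smooth off
$\partial\Omega$, with
\begin{equation}\label{grad}
\nabla\rho(x)=\frac{\nabla_xG}{1-G_\tau}(x,\rho(x)),\qquad |G_\tau|\le\tfrac12 .
\end{equation}

Next, $d$ is strictly increasing in the direction $n$ within $B(P,\delta/2)$.
Indeed, let $x$ and $\tilde x=x+sn$ lie in this ball, with $s>0$. Then
$|d(x)|,|d(\tilde x)|<\delta/2$, so all the balls below lie in $B(P,\delta)$. If
$d(x)\ge0$, the closed ball of radius $d(x)$ about $x$ lies in
$\overline\Omega$. By \eqref{segment} its translate by $sn$ lies in $\Omega$,
whence $d(\tilde x)>d(x)$. If $d(\tilde x)\le0$, the closed ball of radius
$|d(\tilde x)|$ about $\tilde x$ misses $\Omega$. By \eqref{segment} its
translate by $-sn$ misses $\overline\Omega$, with the same conclusion. In the
remaining case $d(x)<0<d(\tilde x)$.

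As $d$ is Lipschitz, it follows that $\partial_nd\ge0$ a.e.\ in $B(P,\delta/2)$,
and that $\partial_nd$ does not vanish a.e.\ on any nonempty open subset of this
ball. If $x\in B(P,\delta/4)\setminus\partial\Omega$ and $\tau=\rho(x)$, then
$0<|\tau|/2\le|d(x)|<\delta/4$. Hence
\[
n\cdot\nabla_xG(x,\tau)=\int(\partial_nd)\Big(x-\frac\tau2z\Big)\varphi(z)\,dz>0,
\]
and \eqref{pos} follows from \eqref{grad}.
\end{proof}

\section{The flow and the collar of level sets}

Cover $\partial\Omega$ by finitely many balls $B_i=B(P_i,\delta_i/4)$, where
$P_i\in\partial\Omega$ and $n_i$ is a good direction for $B(P_i,\delta_i)$.
Choose smooth $\alpha_i\ge0$ with compact support in $B_i$ such that the open set
$U=\{\sum_i\alpha_i>0\}$ contains $\partial\Omega$. Let $S(t)$, $t\in\R$, be the
flow of the compactly supported smooth field
\[
X=\sum_i\alpha_in_i .
\]
By \eqref{pos},
\begin{equation}\label{Xrho}
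X\cdot\nabla\rho>0\quad\mbox{in }U\setminus\partial\Omega .
\end{equation}

\begin{lemma}\label{flow}
For each $x\in U$ the function $t\mapsto\rho(S(t)x)$ is strictly increasing on
$\R$.
\end{lemma}

\begin{proof}
We first show that, for each $x\in U$,
\begin{equation}\label{right}
\rho(S(t)x)>\rho(x)\quad\mbox{for all sufficiently small }t>0 .
\end{equation}
Off $\partial\Omega$ this follows from \eqref{Xrho}. For $x\in\partial\Omega$
write
\[
S(t)x=x+\sum_it_in_i,\qquad t_i=\int_0^t\alpha_i(S(s)x)\,ds\ge0 ,
\]
where some $t_i$ is positive. Go from $x$ to $S(t)x$ by adding the terms
$t_in_i$ one at a time. If $t$ is small, then $t_i=0$ unless $x\in B_i$, and the
whole path stays in every $B_i$ that contains $x$. So by \eqref{segment} each
nonzero step takes a point of $\overline\Omega$ into $\Omega$. Thus
$S(t)x\in\Omega$, which proves \eqref{right}.

No point of $U$ is stationary, by \eqref{right}, while every point outside $U$
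is. Hence $U$ is invariant. Applying \eqref{right} along the orbit, we see that
on any compact interval the continuous function $\rho(S(\cdot)x)$ attains its
maximum only at the right endpoint.
\end{proof}

Fix $c>0$ so small that the compact set $K=\{|\rho|\le c\}$ lies in $U$, and put
\[
I=(-c,c),\qquad W=\{|\rho|<c\},\qquad \Sigma=\{\rho=c\}.
\]
The continuous function $\rho\circ S(1)-\rho$ has a positive minimum on $K$, and
$\rho$ is bounded on $K$. So no orbit remains in $K$ for all positive, or for all
negative, times. By Lemma~\ref{flow}, therefore,
\begin{equation}\label{cross}
\mbox{on each orbit meeting $K$, $\rho$ takes every value in $[-c,c]$ exactly once.}
\end{equation}

By \eqref{Xrho}, $\Sigma$ is a compact smooth hypersurface transverse to $X$. The
map $(y,t)\mapsto S(t)y$ on $\Sigma\times\R$ is thus a local diffeomorphism, and
it is injective by Lemma~\ref{flow}. Hence it is a diffeomorphism onto an open
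set, which contains $K$ by \eqref{cross}. We call $(y,t)$ \emph{flow
coordinates}, and write $\pi(S(t)y)=y$. For $y\in\Sigma$ and $|r|\le c$ define
$u(y,r)\in\R$ and $\Phi(y,r)\in K$ by
\[
\Phi(y,r)=S(u(y,r))y,\qquad \rho(\Phi(y,r))=r .
\]

\begin{lemma}\label{collar}
The map $\Phi$ is a homeomorphism of $\Sigma\times I$ onto $W$, with inverse
$(\pi,\rho)$. The function $u$ is continuous and strictly increasing in $r$. On
$\Sigma\times(I\setminus\{0\})$ both $u$ and $\Phi$ are smooth, and $u_r>0$.
\end{lemma}

\begin{proof}
By \eqref{cross}, $(\pi,\rho)$ is a continuous bijection of the compact set $K$
onto $\Sigma\times[-c,c]$. So its inverse $\Phi$ is continuous, and hence so is
$u$. Monotonicity follows from Lemma~\ref{flow}. The last assertion follows from
\eqref{Xrho} and the implicit function theorem, applied to $\rho(S(t)y)=r$.
\end{proof}

\section{Smooth collars}

We now modify $\Phi$ to obtain a smooth collar whose central level is
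$\{\rho=a\}$ in place of $\partial\Omega$. The modification takes place in the
closed interval $J_{a,b}\subset I$ with endpoints $b$ and $2a$, where $(a,b)$
ranges over
\[
Q=\{(a,b)\in\R^2:\ ab<0,\ |a|<c/2,\ |b|<c/2\}.
\]

\begin{proposition}\label{smooth}
There are diffeomorphisms $\Psi_{a,b}:\Sigma\times I\to W$, $(a,b)\in Q$, such
that
\begin{itemize}
\item[\rm(a)] $\pi(\Psi_{a,b}(y,r))=y$, and $\Psi_{a,b}(y,r)=\Phi(y,r)$ when
$r\notin J_{a,b}$;
\item[\rm(b)] $\rho(\Psi_{a,b}(y,r))-a$ has the same sign $(+$, $-$ or $0)$ as
$r$;
\item[\rm(c)] $\Psi_{a,b}(y,r)$ is smooth in $(a,b,y,r)$, and
$\Psi_{a,b}^{-1}(x)$ is smooth in $(a,b,x)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a smooth nonincreasing $\lambda:\R\to[0,1]$, equal to $1$ on
$(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Fix also a smooth
$h:\R\to(0,\infty)$ with
\[
h'>0,\qquad h(0)=1,\qquad h(s)\ge s\mbox{ for all }s,\qquad
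h(s)=s\mbox{ for }s\ge2 .
\]
(Take $h(s)=\int_{-\infty}^sk$, where $k:\R\to(0,1]$ is smooth, $k=1$ on
$[2,\infty)$, and $\int_{-\infty}^0k=\int_0^2k=1$.) For $r\in I$ put
$\hat r=a\,h(r/a)$. Either $\hat r=r$ or $|\hat r|<2|a|$, so $\hat r\in I$, and
$\hat r$ is never zero. Define
\begin{equation}\label{v}
\begin{gathered}
v(y,r)=\big(1-\lambda(r/b)\big)\,u(y,r)+\lambda(r/b)\,u(y,\hat r),\\
\Psi_{a,b}(y,r)=S(v(y,r))y .
\end{gathered}
\end{equation}

The function $v$ is smooth in $(a,b,y,r)$, because $\hat r\ne0$ and the
coefficient of $u(y,r)$ vanishes near $r=0$. Moreover, with $\lambda$ and
$\lambda'$ evaluated at $r/b$,
\[
v_r=\Big[(1-\lambda)\,u_r(y,r)+\lambda\,h'(r/a)\,u_r(y,\hat r)\Big]
+\frac{\lambda'}{b}\,\big(u(y,\hat r)-u(y,r)\big),
\]
the term containing $1-\lambda$ being absent near $r=0$. The square bracket is
positive by Lemma~\ref{collar}. In the last term, each of the two factors is
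zero or has the sign of $a$. For the first this is because $\lambda'\le0$ and
$ab<0$; for the second, because $u$ increases in $r$ and
$\hat r-r=a\,(h(r/a)-r/a)$. Hence $v_r>0$.

If $r\notin J_{a,b}$, then either $r/b>1$ and $\lambda(r/b)=0$, or $r/a>2$ and
$\hat r=r$. In both cases $v(y,r)=u(y,r)$, which gives (a). In particular the
continuous increasing functions $v(y,\cdot)$ and $u(y,\cdot)$ agree near both
ends of $I$, so they have the same range. Thus $\Psi_{a,b}$, like $\Phi$, is a
bijection of $\Sigma\times I$ onto $W$. In flow coordinates it is
$(y,r)\mapsto(y,v(y,r))$, which has invertible derivative. The inverse function
theorem, applied to $(a,b,y,r)\mapsto(a,b,\Psi_{a,b}(y,r))$, shows that
$\Psi_{a,b}$ is a diffeomorphism and gives (c). Finally $v(y,0)=u(y,a)$, so (b)
follows from $v_r>0$ and Lemma~\ref{flow}.
\end{proof}

\section{The approximation theorem}

\begin{theorem}[Ball \& Zarnescu]\label{main}
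Let $\Omega\subset\R^m$, $m\ge2$, be a bounded domain of class $C^0$, let $\rho$
be its regularized distance, and let $\Omega_\eps=\{\rho>\eps\}$. There is
$\eps_0>0$ such that $\Omega_\eps$ is a bounded domain of class $C^\infty$ for
$0<|\eps|<\eps_0$, and the following hold.

\smallskip
{\rm(i)} $\bigcap_{-\eps_0<\eps<0}\Omega_\eps=\overline\Omega$ and
$\bigcup_{0<\eps<\eps_0}\Omega_\eps=\Omega$. Also
$\overline{\Omega_\eps}\subset\Omega_{\eps'}$ whenever
$-\eps_0<\eps'<\eps<\eps_0$.

\smallskip
{\rm(ii)} For $|\eps|<\eps_0$ there are homeomorphisms $f(\eps,\cdot)$ of $\R^m$
onto $\R^m$, with inverses $f^{-1}(\eps,\cdot)$, such that
\begin{itemize}
\item $f(\eps,\overline\Omega)=\overline{\Omega_\eps}$ and
$f(\eps,\partial\Omega)=\partial\Omega_\eps$;
\item $f(0,\cdot)$ is the identity, and $f(\eps,x)=x$ if $|\rho(x)|>2|\eps|$;
\item $f(\eps,\cdot)$ is a $C^\infty$ diffeomorphism of
$\R^m\setminus\partial\Omega$ onto $\R^m\setminus\partial\Omega_\eps$.
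\end{itemize}
Both $f$ and $f^{-1}$ are continuous on $(-\eps_0,\eps_0)\times\R^m$. For
$\eps\ne0$, $f$ is smooth in $(\eps,x)$ where $x\notin\partial\Omega$, and
$f^{-1}$ is smooth in $(\eps,x)$ where $x\notin\partial\Omega_\eps$.

\smallskip
{\rm(iii)} For $-\eps_0<\eps'<0<\eps<\eps_0$ there are $C^\infty$ diffeomorphisms
$\bar f(\eps,\eps',\cdot)$ of $\R^m$ onto $\R^m$, with inverses
$\bar f^{-1}(\eps,\eps',\cdot)$, such that
\begin{itemize}
\item $\bar f(\eps,\eps',\Omega_\eps)=\Omega_{\eps'}$ and
$\bar f(\eps,\eps',\partial\Omega_\eps)=\partial\Omega_{\eps'}$;
\item $\bar f(\eps,\eps',x)=x$ if $\rho(x)<2\eps'$ or $\rho(x)>2\eps$.
\end{itemize}
Both $\bar f$ and $\bar f^{-1}$ are smooth in $(\eps,\eps',x)$.
\end{theorem}

\begin{proof}
Part (i) holds because $\rho$ is continuous, $\Omega=\{\rho>0\}$ and
$\overline\Omega=\{\rho\ge0\}$. Take $\eps_0=c/2$. Let $f(0,\cdot)$ be the
identity, and for the other values of the parameters put
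\[
f(\eps,\cdot)=\Psi_{\eps,-\eps}\circ\Phi^{-1},\qquad
\bar f(\eps,\eps',\cdot)=\Psi_{\eps',\eps}\circ\Psi_{\eps,\eps'}^{-1}
\qquad\mbox{on }W .
\]
These are bijections of $W$; extend them by the identity outside $W$. Below,
(a)--(c) refer to Proposition~\ref{smooth}.

By (a), the first map and its inverse fix $x$ when
$\rho(x)\notin J_{\eps,-\eps}$, and so when $|\rho(x)|>2|\eps|$. The second map
and its inverse fix $x$ when $\rho(x)\notin[2\eps',2\eps]$. The last two
conditions are open in $x$ and the parameters jointly, and hold for all
$x\notin W$. So continuity and smoothness need only be checked for $x\in W$.

\smallskip
\emph{Proof of} (iii). By (c), $\bar f$ and $\bar f^{-1}$ are smooth. By (b),
$\rho(\bar f(\eps,\eps',x))-\eps'$ has the same sign as $\rho(x)-\eps$ for
$x\in W$, and this is clear for $x\notin W$. Hence $\bar f(\eps,\eps',\cdot)$
maps $\Omega_\eps$ onto $\Omega_{\eps'}$, and therefore boundary onto boundary.

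\smallskip
\emph{Proof of} (ii). Let $\eps\ne0$. By Lemma~\ref{collar} and (c), $f$ and
$f^{-1}$ are continuous in $(\eps,x)$. By (b), $\rho(f(\eps,x))-\eps$ has the
same sign as $\rho(x)$. So the homeomorphism $f(\eps,\cdot)$ maps $\Omega$ onto
$\Omega_\eps$, $\overline\Omega$ onto $\overline{\Omega_\eps}$, and
$\partial\Omega$ onto $\partial\Omega_\eps=\{\rho=\eps\}$. On $W$ we have
\[
f(\eps,x)=\Psi_{\eps,-\eps}(\pi(x),\rho(x)),\qquad
f^{-1}(\eps,x)=\Phi\big(\Psi_{\eps,-\eps}^{-1}(x)\big).
\]
The first expression is smooth where $\rho(x)\ne0$. The second is smooth where
$\Psi_{\eps,-\eps}^{-1}(x)\notin\Sigma\times\{0\}$, that is, where
$\rho(x)\ne\eps$.

It remains to check continuity at $\eps=0$. By (a), the maps
$f^{\pm1}(\eps,\cdot)$ preserve $\pi$ on $W$. They also preserve the set
$\{\rho\in J_{\eps,-\eps}\}$, since they fix its complement pointwise. Thus
$f^{\pm1}(\eps,x)=\Phi(\pi(x),r)$ with $|r-\rho(x)|\le3|\eps|$. As
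$(\eps,x)\to(0,x_0)$ with $x_0\in W$, this tends to
$\Phi(\pi(x_0),\rho(x_0))=x_0$.

\smallskip
Finally, $\Omega_\eps=f(\eps,\Omega)$ is open, bounded and connected. For
$\eps\ne0$, \eqref{Xrho} gives $\nabla\rho\ne0$ on
$\partial\Omega_\eps=\{\rho=\eps\}$. So $\Omega_\eps$ is of class $C^\infty$ by
the implicit function theorem.
\end{proof}

\begin{remark}
Theorem~\ref{main} contains every assertion of \cite[Theorem 5.1]{BZ}. The
function $\rho$ is the one constructed in the proof of \cite[Proposition
3.1]{BZ} and used throughout that paper, with an arbitrary choice of $\varphi$.
The factor $2$ in (ii) and (iii) is $3$ there. The boundary identity in (iii) is
stated as it is proved in \cite{BZ}; the statement in the arXiv version has a
misprint at that point. The separate results of \cite[Sections 6 and 7]{BZ}, on
pseudonormals and partial regularity, are not treated here.
\end{remark}

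\end{document}
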